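\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[shortlabels]{enumitem}

\newcommand{\FF}{\mathbb F}
\newcommand{\oF}{\overline{\mathbb F}_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tC}{\mathsf C}
\newcommand{\cM}{\mathcal M}
\newcommand{\w}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irrl}{\operatorname{Irr}_{\ell'}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\CSp}{\operatorname{CSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GO}{\operatorname{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\NNN}{\operatorname{N}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
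\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\let\eps=\epsilon
\let\si=\sigma
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Inductive McKay condition for type $\tC$]{Inductive McKay condition for type $\tC$\\ via hooks and spinor norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabanes and Sp\"ath that the simple projective symplectic groups satisfy the inductive McKay condition. In the main case, that of odd characteristic and an odd non-defining prime, the bijection sends the label of a character to its core and quotient. The cohomological requirement comes down to one element of the ground field, a spinor norm, which is given by the same product on both sides.
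\end{abstract}

\maketitle

\section{Introduction}

For a finite group $X$ and a prime $\ell$, let $\Irrl(X)$ be the set of irreducible characters of $X$ whose degree is not divisible by $\ell$. McKay's conjecture, now a theorem \cite{CS24}, says that $X$ and the normalizer of a Sylow $\ell$-subgroup have equally many such characters. Its proof rests on the reduction by Isaacs, Malle and Navarro \cite{IMN} to the \emph{inductive McKay condition} for simple groups. For type $\tC$ this condition was established by Cabanes and Sp\"ath \cite{CS17C}. We reprove their result.

\begin{thmA}\label{thmA}
Every simple group $\PSp_{2n}(q)$ satisfies the inductive McKay condition of \cite[\S 10]{IMN} for every prime $\ell$.
\end{thmA}

The cases $\ell=2$, $\ell\mid q$, $q$ even and $n=1$ were known before \cite{CS17C}, and we too take them from the literature. In the remaining case, \cite{CS17C} applies the criterion \cite[2.12]{S12}, which has three main parts. The global part is proved there by enumerating conjugacy classes and using Jacobi's triple product identity. Other proofs were given by Taylor \cite{T18}, with generalized Gelfand--Graev representations, and by Cabanes and Sp\"ath \cite{CS19}, with Shintani descent. The local part requires a study of extended and relative Weyl groups. The bijection comes from \cite[\S 6]{CS17A}, which builds on $d$-Harish-Chandra theory \cite{BMM} and on \cite{Ma07}. Ruhstorfer \cite{R26} has recently treated the Galois refinement in type $\tC$, which we do not consider.

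We verify the conditions of \cite{IMN} directly. We need neither the criterion of \cite{S12} nor $d$-Harish-Chandra theory, extended Weyl groups or relative Weyl groups. The main observation is the following. Suppose that a character of $\Sp_{2n}(q)$ extends to $\CSp_{2n}(q)$. Then it has an extension that is as invariant under field automorphisms as the character itself, and whose central character corresponds to
\[\kappa=\prod_{x\neq-1}(1+x)\in\FF_q^\times .\]
Here $x$ runs over the eigenvalues of its semisimple parameter, with one eigenvalue $1$ left out. This follows from Zassenhaus's formula for the spinor norm. The same product appears in the local group because $x=(1+x)/(1+x^{-1})$. Since $\kappa$ only depends on eigenvalues, the combinatorial bijection by cores and quotients preserves it, and both cohomology classes to be compared vanish.

Several ingredients are borrowed. Counting $\ell'$-characters by cores and quotients goes back to Olsson \cite{O76,O86}, and the labels are those of Lusztig \cite{L77} and Fong--Srinivasan \cite{FS89}. Li \cite{Li19,Li20} described the action of automorphisms on such labels and used ordered quotients in his work on Alperin weights. The second step in the proof of Theorem~\ref{global} is a short form of the descent argument of \cite{CS19}. Our local group is the one used in \cite{Ma07,CS17C}.

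Section~\ref{sec2} puts the inductive condition in the form we check. Section~\ref{sec3} treats the symplectic group and lists the results from Lie theory that we use. Sections~\ref{sec4} and~\ref{sec5} treat the local group by elementary means, and Section~\ref{sec6} matches the two sides.

\section{Notation and a criterion}\label{sec2}

Until the final proof, $q=p^f$ is a power of an odd prime $p$, and $\ell$ is a prime not dividing $2q$. We write $m_\ell$ for the $\ell$-part of an integer $m$, and $\chi^\gamma(g)=\chi(\gamma g\gamma^{-1})$.

\begin{notation}\label{not2}
Let $V$ be a symplectic space of dimension $2n>0$ over $\FF_q$. Put $G=\Sp(V)$ and $\w G=\CSp(V)$. Let $\mu\colon\w G\to\FF_q^\times$ be the multiplier and $Z=\FF_q^\times$ the group of scalars. Fix a generator $z_0$ of $\FF_q^\times$. Let $\delta\in\w G$ have multiplier $z_0$, and let $\si$ be a semilinear bijection of $V$ with $\langle\si u,\si v\rangle=\langle u,v\rangle^p$. Each of them is unique up to a factor from $G$. The group $\Gamma=G\langle\delta,\si\rangle$ of semilinear similitudes induces all automorphisms of $G$, with $\Cent_\Gamma(G)=Z$. The quotient $\Gamma/GZ$ is the direct product of the cyclic groups generated by $\delta$ and $\si$, of orders $2$ and $f$ (see \cite[2.5.1]{GLS}).

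As is usual in Deligne--Lusztig theory, we fix isomorphisms $\FF^\times\to\Irr(\FF^\times)$, $b\mapsto\wh b$, for the finite subfields $\FF$ of $\oF$, such that restriction of characters corresponds to the norm. With $\sgn$ the quadratic character of $\FF_q^\times$, we have $\wh z(-1)=\sgn(z)$ for $z\in\FF_q^\times$.
\end{notation}

\begin{defn}\label{defext}
Let $\w X\leq\w G$ contain $Z$ and $\delta$ and be normalized by $\si$. Put $X=\w X\cap G$, so that $\w X/X\cong\FF_q^\times$. For $i\mid f$ and $\kappa\in\FF_q^\times$, an \emph{$(i,\kappa)$-extension} of $\chi\in\Irr(X)$ is a $\si^i$-invariant extension of $\chi$ to $\w X$ lying over $\wh\kappa\in\Irr(Z)$.
\end{defn}

\begin{lem}\label{crit}
Let $n\geq2$, let $P$ be a Sylow $\ell$-subgroup of $G$, and let $\NNN_G(P)\leq M\lneq G$. Assume that $M$ is normalized by $\NNN_\Gamma(P)$, $\delta$ and $\si$, and put $\w M=\NNN_{\w G}(M)$. Let $\Omega\colon\Irrl(G)\to\Irrl(M)$ be a bijection commuting with $\delta$ and $\si$. Assume the following for each $\chi\in\Irrl(G)$, where $i$ is the length of its $\si$-orbit.
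\begin{enumerate}[(a)]
\item The characters $\chi$ and $\Omega(\chi)$ lie over the same character of $\Z(G)=\{\pm1\}$.
\item If $\chi^\delta\neq\chi$, then $\chi^\delta$ is not in the $\si$-orbit of $\chi$.
\item If $\chi^\delta=\chi$, then $\chi$ and $\Omega(\chi)$ have $(i,\kappa)$-extensions for one and the same $\kappa$.
\end{enumerate}
Then $\PSp_{2n}(q)$ satisfies the inductive McKay condition for $\ell$.
\end{lem}

\begin{proof}
The group $G$ is the universal covering group of $\PSp_{2n}(q)$, see \cite[Table 6.1.3]{GLS}. Since $\NNN_G(M)=M$, we have $\NNN_\Gamma(M)=M\langle\delta,\si\rangle$. So $M$ is $\Aut(G)_P$-stable and $\Omega$ is $\Aut(G)_P$-equivariant.

Beyond this and (a), \cite[\S 10]{IMN} asks for each $\chi$ for a finite group $A\trianglerighteq G$ that centralizes $\Z(G)$ and induces exactly $\Aut(G)_\chi$ on $G$. The group $Y=\Cent_A(G)$ must be abelian, with an $A$-invariant linear character $\vartheta$ over the central character of $\chi$. Finally, $\chi\cdot\vartheta\in\Irr(GY)$ and $\Omega(\chi)\cdot\vartheta\in\Irr(MY)$ must define the same cohomology class on $A/GY\cong\NNN_A(M)/MY$. (In \cite{IMN} the kernel of $\chi$ on $\Z(G)$ is factored out first, which does not affect the argument.) It suffices that these two characters extend to $A$ and $\NNN_A(M)$ respectively.

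If $\chi^\delta\neq\chi$, take $A=G\langle\si^i\rangle$. It induces $\Aut(G)_\chi$ by (b), and $Y=\Z(G)$. Both characters extend because $A/G$ is cyclic. If $\chi^\delta=\chi$, take $A=\w G\langle\si^i\rangle$, $Y=Z$ and $\vartheta=\wh\kappa$. The extensions in (c) extend further because $A/\w G\cong\NNN_A(M)/\w M$ is cyclic.
\end{proof}

\section{The global side in type $\tC$}\label{sec3}

In this section we parametrize $\Irr(G)$ and read off from the parameters everything that Lemma~\ref{crit} needs.

\subsection{Labels}
A partition is viewed as a set of beads on $\ZZ$, up to translation, in which all sufficiently low positions are occupied and all sufficiently high ones are empty. A \emph{hook} is a pair formed by a bead and a lower empty position. Its \emph{length} is their distance.

A \emph{symbol} is such a set of beads on $\ZZ\times\{\pm1\}$, up to translation in $\ZZ$. Its two rows are ordered, and \emph{transposition} exchanges them. A hook is now a pair formed by a bead $(j,\tau)$ and an empty position $(j',\tau')$ with $j'<j$. It has length $j-j'$ and \emph{sign} $\tau\tau'$. (Hooks of sign $-1$ are often called cohooks.) Translate so that all negative positions are occupied, and let $A,B$ be the sets of occupied non-negative positions in the two rows. The \emph{defect} is $|A|-|B|$ and the \emph{rank} is
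\[\textstyle\sum_{j\in A}j+\sum_{j\in B}j-\big\lfloor(|A|+|B|-1)^2/4\big\rfloor\geq0 .\]
A symbol of even defect $2d$ has \emph{type} $(-1)^d$. Moving the bead of a hook to its empty position lowers the rank by the length of the hook and multiplies the type by its sign. A symbol with equal rows is \emph{degenerate}, and then its rank is even.

\begin{defn}
A \emph{label} of rank $n\geq0$ over $\FF_q$ is a family $\la=(\la_x)_{x\in\oF^\times}$ such that
\begin{itemize}
\item $\la_1$ is a symbol of odd defect, taken up to transposition,
\item $\la_{-1}$ is a symbol of even defect,
\item for $x\neq\pm1$, $\la_x$ is a partition and $\la_x=\la_{x^{-1}}=\la_{x^q}$,
\item $\sum_xm_x=2n$, where $m_{\pm1}=2\rk\la_{\pm1}$ and $m_x=|\la_x|$ for $x\neq\pm1$.
\end{itemize}
Let $\Lambda_n(q)$ be the set of these labels. We let $\delta$ act by transposing $\la_{-1}$, and $\si$ by $(\la^\si)_{x^p}=\la_x$. With $\eta$ the type of $\la_{-1}$, we put
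\[\kappa(\la)=\prod_{x\neq-1}(1+x)^{m_x}\in\FF_q^\times,\qquad
\omega(\la)=\eta\,\sgn(-1)^{m_{-1}/2}\,\sgn(\kappa(\la)).\]
\end{defn}

The letter $O$ always denotes an orbit $\{x^{\pm q^j}\mid j\geq0\}$ in $\oF^\times$. We write $\la_O$ and $m_O$ for $\la_x$ and $m_x$ with $x\in O$. If $x\neq\pm1$, then $|O|=2d_O$, where $d_O\geq1$ is minimal such that $x^{q^{d_O}}=x^{\eps_O}$ for a sign $\eps_O$. To a hook of length $h$ in such a $\la_O$ we attach the factor $|(\eps_Oq^{d_O})^h-1|$. To a hook of length $h$ and sign $\tau$ in $\la_{\pm1}$ we attach the factor $q^h-\tau$. Let $H(\la)$ be the product of these factors over all $O$ and all hooks of $\la_O$.

\begin{thm}\label{global}
There is a bijection $\Lambda_n(q)\to\Irr(G)$, $\la\mapsto\chi_\la$, commuting with $\delta$ and $\si$, such that:
\begin{enumerate}[(a)]
\item $\chi_\la(1)_\ell=|G|_\ell/H(\la)_\ell$,
\item $\chi_\la(-1)=\omega(\la)\chi_\la(1)$,
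\item if $\la$ is fixed by $\delta$ and $\si^i$, where $i\mid f$, then $\chi_\la$ has an $(i,\kappa(\la))$-extension.
\end{enumerate}
\end{thm}

\subsection{Four known results}
The group dual to $\w G$ is the special Clifford group $\w G^*$ of a $(2n+1)$-dimensional orthogonal space. It is defined over $\FF_p$, with Frobenius map $F_0$. It has centre $\FF_q^\times$ and central quotient $\SO_{2n+1}(q)$. Its Clifford norm $\nu\colon\w G^*\to\FF_q^\times$ satisfies $\nu(z)=z^2$ on the centre.

\smallskip\noindent
\textbf{(J)} \emph{Jordan decomposition} (\cite[7.1]{DM90}, \cite[3.1]{CS13}). Centralizers of semisimple elements in the algebraic group underlying $\w G^*$ are connected. There is a bijection $(s,\rho)\mapsto\chi_{s,\rho}$ onto $\Irr(\w G)$ from the conjugacy classes of pairs with $s\in\w G^*$ semisimple and $\rho$ a unipotent character of $\Cent_{\w G^*}(s)$. The character $\chi_{s,\rho}$ has degree $|\w G^*:\Cent_{\w G^*}(s)|_{p'}\,\rho(1)$ and lies over $\wh{\nu(s)}\in\Irr(Z)$. Moreover
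\[\chi_{zs,\rho}=(\wh z\circ\mu)\,\chi_{s,\rho}\quad(z\in\FF_q^\times),\qquad
(\chi_{s,\rho})^\si=\chi_{F_0(s),\,\rho\circ F_0^{-1}}.\]

\noindent
\textbf{(U)} \emph{Unipotent characters} (\cite[8.2]{L77}, \cite{O86}, \cite[\S\S 4.3--4.5]{GM}). Those of $\GL_m(\pm q^d)$, where the minus sign denotes the unitary group, are labelled by the partitions of $m$. Those of $\SO_{2m+1}(q)$ and $\SO_{2m}^\eta(q)$ are labelled by the symbols of rank $m$ up to transposition, of odd defect and of type $\eta$ respectively. The only exception is that a degenerate symbol of positive rank labels two characters, called twins. Field automorphisms and graph automorphisms of order $2$ preserve these labels. Twins are exchanged by $\GO^+_{2m}(q)$, and each is fixed by the Frobenius map of a split form over a subfield. Up to powers of $2$ and $p$, the order of the group divided by the degree of the character is the product of the hook factors defined above.

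\smallskip\noindent
\textbf{(S)} \emph{Shintani descent} (\cite{Sh76}, see \cite[\S 3.A]{CS19}). For $i\mid f$, the number of $\si^i$-invariant elements of $\Irr(G)$ is $|\Irr(\Sp_{2n}(p^i))|$.

\smallskip\noindent
\textbf{(Z)} \emph{Zassenhaus's formula} \cite{Z62}. Let $t\in\SO_{2n+1}(q)$ be semisimple, and let $U$ be its $(-1)$-eigenspace, with Gram determinant $\disc U$. The norms $\nu(s)$ of the preimages $s\in\w G^*$ of $t$ form the square class of $\disc U\cdot\det\big(\tfrac12(1+t)|_{U^\perp}\big)$ in $\FF_q^\times$.

\subsection{Proof of Theorem~\ref{global}}
\emph{Step 1: the $\w G$-orbits.} A semisimple class of $\SO_{2n+1}(q)$ is determined by the type $\eta$ of the $(-1)$-eigenspace and by the multiplicities of the eigenvalues. We write these as $m_x$ for $x\neq1$ and $m_1+1$ for $x=1$. For $t$ in this class, the group of rational points of the connected centralizer is
\[C^\circ=\SO_{m_1+1}(q)\times\SO^\eta_{m_{-1}}(q)\times\prod_{O\not\subseteq\{\pm1\}}\GL_{m_O}(\eps_Oq^{d_O}).\]
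The full centralizer $C$ equals $C^\circ$ if $m_{-1}=0$. Otherwise $|C:C^\circ|=2$, and $C$ is generated over $C^\circ$ by an element acting on the second factor as a reflection and centralizing the other factors (see \cite[\S 1]{FS89}). By (U), the classes of pairs $(t,\rho)$ with $\rho$ a unipotent character of $C^\circ$ therefore correspond to the $\delta$-orbits $\{\la,\la^\delta\}$ in $\Lambda_n(q)$.

By (J) these classes also correspond to the orbits of $\Irr(\w G/G)$ on $\Irr(\w G)$, hence to the $\w G$-orbits on $\Irr(G)$. As $\w G/G$ is cyclic, the length of the orbit below $\chi_{s,\rho}$ is the number of $z\in\FF_q^\times$ with $(zs,\rho)$ conjugate to $(s,\rho)$. Since $C^\circ$ is the image of $\Cent_{\w G^*}(s)$, this number is $|C_\rho:C^\circ|$. By (U) it is $1$ if $\la_{-1}$ is degenerate and $2$ otherwise.

So the $\delta$-orbits on $\Lambda_n(q)$ and on $\Irr(G)$ correspond, with equal lengths. In particular $|\Irr(G)|=|\Lambda_n(q)|$. The correspondence commutes with $\si$ by (J) and (U), because $F_0$ carries the $x$-eigenspace of $t$ to the $x^p$-eigenspace of $F_0(t)$ and preserves $\eta$.

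Every character in the orbit attached to $\la$ satisfies (a), by the degree formulas in (J) and (U). For (b), note that $\sum_{x\neq-1}m_x$ is even. So (Z) gives
\begin{equation}\label{spinor}
\nu(s)\in\disc U\cdot\kappa(\la)\cdot(\FF_q^\times)^2 .
\end{equation}
Now $\sgn(\disc U)=\eta\,\sgn(-1)^{m_{-1}/2}$, whence $\wh{\nu(s)}(-1)=\omega(\la)$.

\smallskip
\emph{Step 2: descent.} Let $i\mid f$. A $\delta$-orbit of labels is $\si^i$-stable exactly when its members are $\si^i$-fixed, since $\si$ does not change $\la_{-1}$. The $\si^i$-fixed labels form the set $\Lambda_n(p^i)$. By Step 1 for $q$ and for $p^i$, the $\si^i$-stable $\delta$-orbits in $\Irr(G)$ thus contain
\[|\Lambda_n(p^i)|=|\Irr(\Sp_{2n}(p^i))|\]
characters in all. They include all the $\si^i$-invariant characters, and by (S) there are just as many of those. Hence $\si^i$ fixes every character in a $\si^i$-stable $\delta$-orbit.

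It follows that a label and any character in the corresponding orbit have the same stabilizer in $\langle\delta\rangle\times\langle\si\rangle$. Choosing $\chi_\la$ for one $\la$ in each orbit of this group gives an equivariant bijection.

\smallskip
\emph{Step 3: extensions.} Let $\la$ be as in (c), so that $\la\in\Lambda_n(p^i)$ and $\la_{-1}$ is degenerate. Choose a semisimple $t\in\SO_{2n+1}(p^i)$ with the multiplicities of $\la$ and with $U$ split over $\FF_{p^i}$. As $4$ divides $\dim U$, $\disc U$ is a square in $\FF_{p^i}$. By \eqref{spinor} over $\FF_{p^i}$, the element $t$ has a preimage $s$ with $F_0^i(s)=s$ and $\nu(s)=\kappa(\la)$.

Now view $s$ in $\w G^*$, and let $\rho$ be a unipotent character of its centralizer with label $\la$. Then $\rho$ is $F_0^i$-invariant by (U), since $\la$ is $\si^i$-fixed and $U$ is split over $\FF_{p^i}$. By Step 1 and (J), $\chi_{s,\rho}$ is an $(i,\kappa(\la))$-extension of $\chi_\la$.\qed

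\section{The local side: a cyclic torus}\label{sec4}

Let $e$ be the order of $q^2$ modulo $\ell$, and define $\eps=\pm1$ by $q^e\equiv\eps\pmod\ell$. Then $q$ and $-1$ generate a subgroup of order $2e$ of $\FF_\ell^\times$, and $e$ is odd if $\eps=1$. We first study the case $n=e$.

\begin{notation}
If $\eps=-1$, let $E=\FF_{q^{2e}}$, put $\bar u=u^{q^e}$, and choose $\gamma\in E^\times$ with $\bar\gamma=-\gamma$. If $\eps=1$, let $E=\FF_{q^e}\times\FF_{q^e}$, let $u\mapsto\bar u$ exchange the coordinates, and put $\gamma=(1,-1)$. In both cases $\langle u,v\rangle=\Tr_{E/\FF_q}(\gamma u\bar v)$ is a symplectic form on $E$. The groups
\[\w T=\{t\in E^\times\mid t\bar t\in\FF_q\},\qquad T=\{t\in E^\times\mid t\bar t=1\}\]
act on $E$ by multiplication, and $\mu(t)=t\bar t$. We make the following choices.
\begin{itemize}
\item For $\eps=-1$, take $\delta\in E$ with $\delta\bar\delta=z_0$, and $\alpha\in E$ with $\alpha\bar\alpha=\gamma^{p-1}$. Put $\si(u)=\alpha u^p$ and $c=\si^f$.
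\item For $\eps=1$, put $\delta=(z_0,1)$, $\si(u)=u^p$ and $c(u)=\gamma\bar u^q$.
\end{itemize}
Then $\delta$ and $\si$ are as in Notation~\ref{not2}, $c\in\Sp(E)$, and \emph{$\si$ commutes with $c$}. Conjugation by $\si$ is the $p$-th power map on $E^\times$. Conjugation by $c$ is $t\mapsto t^q$ or $t\mapsto\bar t^q$. In both cases it has order $2e$ and generates the same group as $t\mapsto t^q$ and $t\mapsto\bar t$ together. Put
\[K=T\langle c\rangle,\qquad\w K=\w T\langle c\rangle .\]

We identify $T$ with the cyclic group $\{x\in\oF^\times\mid x^{q^e}=x^\eps\}$, through the first coordinate if $\eps=1$. The orbits of $\langle c\rangle$ on $T$ are then the orbits $O\subseteq T$. The eigenvalues of $x\in O$ on $E$ are the elements of $O$, each with multiplicity $2e/|O|$. For $O\neq\{-1\}$ we put
\[\kappa_O=\det(1+x)=\prod_{y\in O}(1+y)^{2e/|O|}\in\FF_q^\times .\]
\end{notation}

\begin{prop}\label{torus}
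The group $K$ is the normalizer in $\Sp(E)$ of the Sylow $\ell$-subgroup $T_\ell$ of $T$. Its irreducible characters can be written $\phi_{O,j}$, with $O\subseteq T$ and $1\leq j\leq 2e/|O|$, in such a way that the following hold.
\begin{enumerate}[(a)]
\item $\phi_{O,j}(1)=|O|$ and $(\phi_{O,j})^\si=\phi_{O^p,j}$.
\item For $O\neq\{-1\}$, each $\phi=\phi_{O,j}$ has an extension $\w\phi$ to $\w K$ lying over $\wh{\kappa_O}\in\Irr(Z)$, and the map $\phi\mapsto\w\phi$ commutes with $\si$.
\item The $\phi_{\{-1\},j}$ restrict to $T$ as the character of order $2$. Their value at $-1$ is $\eps\,\sgn(-1)^e$, and none of them is fixed by $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
A generator $x$ of $T_\ell$ has $2e$ distinct eigenvalues. So its centralizer in $\Sp(E)$ is $E^\times\cap\Sp(E)=T$. Any conjugate of $x$ in $T_\ell$ is one of these eigenvalues, hence lies in the $\langle c\rangle$-orbit of $x$. This gives the first claim.

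For $b\in E^\times$ let $\theta_b\in\Irr(E^\times)$ be $\wh b$, taken in each coordinate if $\eps=1$. Then
\[\theta_b(u^p)=\theta_{b^p}(u),\qquad\theta_b(\bar u)=\theta_{\bar b}(u),\qquad\theta_b|_Z=\wh{\det b}.\]
The map $u\mapsto u/\bar u$ from $E^\times$ to $T$ is onto, and $\theta_b(u/\bar u)=\theta_{b/\bar b}(u)$. So the restriction of $\theta_b$ to $T$ determines, and is determined by, $x=b/\bar b$. We call it $\zeta_x$. The map $x\mapsto\zeta_x$ is an isomorphism $T\to\Irr(T)$ commuting with $c$ and $\si$.

Let $x\in O$. The stabilizer $\langle c\rangle_x$ has $2e/|O|$ linear characters $\xi_j$ that agree with $\zeta_x$ on $T\cap\langle c\rangle$. This set of characters is unchanged when $x$ is moved by $c$ or $\si$, because both centralize $\langle c\rangle$. We number it once for each $\langle c,\si\rangle$-orbit on $T$. By Clifford theory the characters
\[\phi_{O,j}=\Ind_{T\langle c\rangle_x}^K(\zeta_x\cdot\xi_j)\]
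are independent of $x\in O$, pairwise distinct, and make up $\Irr(K)$. They satisfy (a).

If $x\neq-1$, then $1+x\in E^\times$ and $(1+x)/(1+\bar x)=x$. So $\w\zeta_x=\theta_{1+x}|_{\w T}$ extends $\zeta_x$ and restricts to $\wh{\kappa_O}$ on $Z$. The map $x\mapsto\w\zeta_x$ commutes with $c$ and $\si$, as these act on $E$ by ring automorphisms. Hence the characters $\w\phi_{O,j}=\Ind_{\w T\langle c\rangle_x}^{\w K}(\w\zeta_x\cdot\xi_j)$ satisfy (b).

The character $\zeta_{-1}$ has order $2$, and $\zeta_{-1}(-1)=(-1)^{(q^e-\eps)/2}=\eps\,\sgn(-1)^e$. The element $y=c\delta c^{-1}\delta^{-1}$ is not a square in $T$. Indeed, for $\eps=-1$ we have $y=\delta^{q-1}$ and $y^{|T|/2}=z_0^{(q-1)/2}=-1$. For $\eps=1$ we have $y=(z_0^{-1},z_0)$, and $e$ is odd. Thus $\phi^\delta(c)=-\phi(c)$ for each of the linear characters $\phi=\phi_{\{-1\},j}$, which proves (c).
\end{proof}

\section{The local side in type $\tC$}\label{sec5}

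We return to arbitrary $n$ and assume that $\ell$ divides $|G|$. Then $n=ae+r$ with $a\geq1$ and $0\leq r<e$. With $Q=|T_\ell|=(q^e-\eps)_\ell$ we have
\begin{equation}\label{lte}
\big((\eps q^e)^h-1\big)_\ell=Q\,h_\ell\quad(h\geq1),\qquad\text{and hence}\qquad|G|_\ell=Q^a(a!)_\ell .
\end{equation}

\begin{notation}
Write $V=E\perp\dots\perp E\perp V_0$ with $a$ copies of $E$. Put $G_0=\Sp(V_0)$, a group of order prime to $\ell$ that is omitted when $r=0$, and
\[M=(K\wr\Sym_a)\times G_0 .\]
Let $\delta$ and $\si$ act on each copy of $E$ as in Section~\ref{sec4}, and on $V_0$ as in Notation~\ref{not2}. They normalize $M$ and centralize $\Sym_a$. Let $P=R\rtimes P_a$, where $R=(T_\ell)^a$ and $P_a$ is a Sylow $\ell$-subgroup of $\Sym_a$. By \eqref{lte}, $P$ is a Sylow $\ell$-subgroup of $G$.
\end{notation}

\begin{lem}\label{sylow}
The group $M$ contains $\NNN_G(P)$, is normalized by $\NNN_\Gamma(P)$, and is proper in $G$ when $n\geq2$.
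\end{lem}

\begin{proof}
An element $g\in P\setminus R$ permutes at least three copies of $E$ cyclically, so $g-1$ has rank at least $4e$. For $g\in R$, the rank of $g-1$ is $2e$ times the number of non-trivial components of $g$. So $R$ is generated by the elements $g\in P$ for which this rank is $2e$, and the images of these $g-1$ are the copies of $E$. Therefore $\NNN_\Gamma(P)\leq\NNN_\Gamma(R)$, and $\NNN_G(R)$ permutes the copies of $E$. By Proposition~\ref{torus}, $\NNN_G(R)=M$. This is a proper subgroup for $n\geq2$, since $G$ is then quasisimple.
\end{proof}

Let $\cM$ be the set of pairs $(\pi,\la^0)$, where $\la^0\in\Lambda_r(q)$ and $\pi=(\pi_\phi)_{\phi\in\Irr(K)}$ is a family of partitions of total size $a$. The families $\pi$ parametrize the irreducible characters $\psi_\pi$ of $K\wr\Sym_a$ in the usual way \cite[\S 4.3]{JK}. So the characters $\psi_{\pi,\la^0}=\psi_\pi\times\chi_{\la^0}$ parametrize $\Irr(M)$ by $\cM$, compatibly with $\delta$ and $\si$. Let $h(\pi)$ be the product of all hook lengths of all the $\pi_\phi$. Put $w_O=\sum_j|\pi_{\phi_{O,j}}|$ and $w=w_{\{-1\}}$, and define
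\begin{align*}
\kappa(\pi,\la^0)&=\kappa(\la^0)\prod_{O\neq\{-1\}}\kappa_O^{\,w_O},\\
\omega(\pi,\la^0)&=\omega(\la^0)\,\big(\eps\,\sgn(-1)^e\big)^w\prod_{O\neq\{-1\}}\sgn(\kappa_O)^{w_O}.
\end{align*}

\begin{thm}\label{local}
Let $(\pi,\la^0)\in\cM$ and $\psi=\psi_{\pi,\la^0}$. Then:
\begin{enumerate}[(a)]
\item $\psi(1)_\ell=(a!)_\ell/h(\pi)_\ell$,
\item $\psi(-1)=\omega(\pi,\la^0)\,\psi(1)$,
\item if $(\pi,\la^0)$ is fixed by $\delta$ and $\si^i$, where $i\mid f$, then $\psi$ has an $(i,\kappa(\pi,\la^0))$-extension.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\psi(1)=\chi_{\la^0}(1)\prod_\phi\phi(1)^{|\pi_\phi|}\cdot a!/h(\pi)$, and each $\phi(1)$ divides $2e$, which divides $\ell-1$. This gives (a). Part (b) follows from Proposition~\ref{torus} and Theorem~\ref{global}(b).

For (c), split $\pi$ into the part $\pi''$ indexed by the $\phi_{\{-1\},j}$ and the rest $\pi'$. Then $\psi$ is induced from the character $\psi_{\pi'}\times\psi_{\pi''}\times\chi_{\la^0}$ of $(K\wr\Sym_{a-w})\times(K\wr\Sym_w)\times G_0$. Suppose that the three factors have $(i,\kappa_1)$-, $(i,\kappa_2)$- and $(i,\kappa_3)$-extensions. Restrict the outer product of these to the subgroup on which the three multipliers agree, and induce to $\w M$. The result is an $(i,\kappa_1\kappa_2\kappa_3)$-extension of $\psi$. So we may treat the factors separately, ignoring those on a zero space.

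For $\chi_{\la^0}$, Theorem~\ref{global}(c) gives $\kappa_3=\kappa(\la^0)$.

For $\psi_{\pi'}$, take the character of $\w K\wr\Sym_{a-w}$ with the partition $\pi_\phi$ at $\w\phi$, and restrict it to the subgroup of similitudes. By Proposition~\ref{torus}(b), this is an $(i,\kappa_1)$-extension with $\kappa_1=\prod_{O\neq\{-1\}}\kappa_O^{w_O}$.

It remains to obtain $\kappa_2=1$ for the character $\psi_{\pi''}$ of $X=K\wr\Sym_w$. As $\pi''$ is $\delta$-invariant, $w$ is even by Proposition~\ref{torus}(c). The similitudes in $\w K\wr\Sym_w$ form the group $\w X=SB$. Here $S$ is the normal abelian subgroup of tuples in $\w T^w$ with equal multipliers, and $B=\langle c\rangle\wr\Sym_w$ is centralized by $\si$. The formula
\[\theta(t_1,\dots,t_w)=\zeta_{-1}(t_1t_2^{-1}t_3t_4^{-1}\cdots t_{w-1}t_w^{-1})\]
defines a $\si$-invariant linear character of $S$ that is trivial on $Z$. It extends the unique irreducible constituent of $\psi_{\pi''}$ on $T^w$. The $\delta$-invariant character $\psi_{\pi''}$ extends to $\w X$. After multiplying by a character of $\w X/X\cong S/T^w$, we may assume that the extension lies over $\theta$. It is then induced from a character of $SB_\theta$ of the form $sb\mapsto\theta(s)\beta(b)$, with $\beta$ a character of $B_\theta$. This character is $\si$-invariant, because $\si$ fixes $\theta$ and centralizes $B$. So we have found an $(i,1)$-extension.
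\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec6}

We keep the notation of Section~\ref{sec5} and compare the two parametrizations.

\begin{thm}\label{bij}
There are a subset $\Lambda'\subseteq\Lambda_n(q)$, stable under $\delta$ and $\si$ and containing every $\la$ with $\ell\nmid\chi_\la(1)$, and a bijection $\Lambda'\to\cM$, $\la\mapsto(\pi,\la^0)$, commuting with $\delta$ and $\si$, such that
\[\chi_\la(1)_\ell=\psi_{\pi,\la^0}(1)_\ell,\qquad\kappa(\la)=\kappa(\pi,\la^0),\qquad\omega(\la)=\omega(\pi,\la^0).\]
\end{thm}

\begin{proof}
We normalize each set of beads by translation. The number of beads at non-negative positions minus the number of empty negative positions is to be $1$ for $\la_1$, and $0$ in all other cases. This is preserved by moving beads and by transposition.

\smallskip
\emph{Runners.} For $O\not\subseteq\{\pm1\}$, let $e_O$ be the order of $\eps_Oq^{d_O}$ modulo $\ell$. The \emph{runners} of $\la_O$ are the residue classes modulo $e_O$. Since $q^{d_Oe_O}\equiv\pm1\pmod\ell$, we can write $d_Oe_O=k_Oe$, and then $(\eps_Oq^{d_O})^{e_O}=(\eps q^e)^{k_O}$. The runners of $\la_{\pm1}$ are the $2e$ orbits of $(j,\tau)\mapsto(j+e,\eps\tau)$, and here we put $k_O=1$.

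We claim that $k_O=1$ if and only if $O\subseteq T$, and that there are then $2e/|O|$ runners. This is clear for $O\subseteq\{\pm1\}$, so let $x\in O$ with $x\neq\pm1$. If $k_O=1$, then $d_Oe_O=e$ and $\eps_O^{e_O}=\eps$, so $x^{q^e}=x^\eps$ and $e_O=2e/|O|$. Conversely, if $x^{q^e}=x^\eps$, then $d_O\mid e$ and $\eps_O^{e/d_O}=\eps$. So $e_O$ divides $e/d_O$, and $k_O=1$.

In all cases, $\ell$ divides the factor of a hook exactly when both of its ends lie on one runner. If they are $h$ steps apart on that runner, the factor is $|(\eps q^e)^{k_Oh}-1|$. By \eqref{lte} its $\ell$-part is $Q\,(k_Oh)_\ell$.

\smallskip
\emph{Cores and quotients.} The beads on each runner form a partition. Let $\pi$ be the family of these partitions, $h(\pi)$ the product of their hook lengths, and $w_O$ the total size of those belonging to $O$. Sliding all beads down their runners gives a label $\la^0$, the \emph{core}. For $\la_1$ we order the rows so that its core has positive defect. Then $\la$ is determined by $\la^0$ and $\pi$, and any core can be combined with any family of partitions. One step on a runner of $O$ changes the rank of the label by $k_Oe$. Hence every label of rank less than $e$ is a core, and
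\[n=\rk\la^0+e\sum_Ok_Ow_O,\qquad\text{so that}\qquad\sum_Ok_Ow_O\leq a .\]
By Theorem~\ref{global}(a) and \eqref{lte},
\begin{equation}\label{deg}
\chi_\la(1)_\ell=Q^{\,a-\sum_Ow_O}\cdot\Big(\frac{a!}{h(\pi)\prod_Ok_O^{w_O}}\Big)_\ell .
\end{equation}
The fraction is an integer. Indeed its denominator divides $\prod_Ok_O^{w_O}w_O!$, which is the order of the subgroup $\prod_O(\ZZ/k_O\ZZ)\wr\Sym_{w_O}$ of $\Sym_a$. As $Q>1$, every $\la$ with $\ell\nmid\chi_\la(1)$ lies in
\[\textstyle\Lambda'=\{\la\in\Lambda_n(q)\mid\sum_Ow_O=a\}.\]
A label lies in $\Lambda'$ exactly when $\la^0\in\Lambda_r(q)$ and $\pi$ has total size $a$ and is supported on the runners of the orbits $O\subseteq T$.

\smallskip
\emph{The bijection.} For $O\subseteq T$ with $O\neq\{-1\}$, identify the $j$-th runner with $\phi_{O,j}$. Transposition acts on the $2e$ runners of $\la_{-1}$ as an involution without fixed points. So does $\delta$ on the $2e$ characters $\phi_{\{-1\},j}$, and we identify these two sets compatibly with the involutions. Then $\la\mapsto(\pi,\la^0)$ is a bijection $\Lambda'\to\cM$, and it commutes with $\delta$ and $\si$ by Proposition~\ref{torus}.

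The degrees have equal $\ell$-parts by \eqref{deg} and Theorem~\ref{local}(a). In passing from $\la^0$ to $\la$, each multiplicity $m_x$ with $x\in O$ grows by $w_O\cdot2e/|O|$, and the type of the symbol at $-1$ is multiplied by $\eps^{w_{\{-1\}}}$. This gives the equalities for $\kappa$ and $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The condition holds for $\ell=2$ by \cite{MS16} and for the defining prime by \cite[1.1]{S12}. It holds for $q$ even by \cite[5.2]{CS13}, with \cite{Ma08} for the exceptional multipliers, and for $n=1$ by \cite{IMN}. It is empty when $\ell\nmid|G|$. So let $q$ be odd, $n\geq2$, and let $\ell\nmid2q$ divide $|G|$.

We apply Lemma~\ref{crit} to the groups $P$ and $M$ of Lemma~\ref{sylow}. By Theorem~\ref{bij}, the map $\Omega(\chi_\la)=\psi_{\pi,\la^0}$ is a bijection $\Irrl(G)\to\Irrl(M)$ commuting with $\delta$ and $\si$. Assumption (a) of the lemma follows from the equality for $\omega$ and parts (b) of Theorems~\ref{global} and~\ref{local}. Assumption (b) holds because $\si$ never changes $\la_{-1}$, while $\delta$ changes it whenever $\la^\delta\neq\la$. Assumption (c) follows from the equality for $\kappa$ and parts (c) of the same two theorems.
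\end{proof}

\begin{thebibliography}{CS17C}

\bibitem[BMM]{BMM} M.~Brou\'e, G.~Malle and J.~Michel, Generic blocks of finite reductive groups. \emph{Ast\'erisque} \textbf{212} (1993), 7--92.

\bibitem[CS13]{CS13} M.~Cabanes and B.~Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center. \emph{Math. Z.} \textbf{275} (2013), 689--713.

\bibitem[CS17A]{CS17A} M.~Cabanes and B.~Sp\"ath, Equivariant character correspondences and inductive McKay condition for type $\mathsf A$. \emph{J. reine angew. Math.} \textbf{728} (2017), 153--194.

\bibitem[CS17C]{CS17C} M.~Cabanes and B.~Sp\"ath, Inductive McKay condition for finite simple groups of type $\tC$. \emph{Represent. Theory} \textbf{21} (2017), 61--81.

\bibitem[CS19]{CS19} M.~Cabanes and B.~Sp\"ath, Descent equalities and the inductive McKay condition for types $\mathsf B$ and $\mathsf E$. \emph{Adv. Math.} \textbf{356} (2019), 106820.

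\bibitem[CS24]{CS24} M.~Cabanes and B.~Sp\"ath, The McKay conjecture on character degrees. arXiv:2410.20392.

\bibitem[DM90]{DM90} F.~Digne and J.~Michel, On Lusztig's parametrization of characters of finite groups of Lie type. \emph{Ast\'erisque} \textbf{181--182} (1990), 113--156.

\bibitem[FS89]{FS89} P.~Fong and B.~Srinivasan, The blocks of finite classical groups. \emph{J. reine angew. Math.} \textbf{396} (1989), 122--191.

\bibitem[GM]{GM} M.~Geck and G.~Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}. Cambridge University Press, 2020.

\bibitem[GLS]{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}. Amer. Math. Soc., 1998.

\bibitem[IMN]{IMN} I.~M.~Isaacs, G.~Malle and G.~Navarro, A reduction theorem for the McKay conjecture. \emph{Invent. Math.} \textbf{170} (2007), 33--101.

\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}. Addison-Wesley, 1981.

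\bibitem[Li19]{Li19} C.~Li, An equivariant bijection between irreducible Brauer characters and weights for $\Sp(2n,q)$. arXiv:1812.11294.

\bibitem[Li20]{Li20} C.~Li, The inductive blockwise Alperin weight condition for $\PSp_{2n}(q)$ and odd primes. arXiv:2005.03916.

\bibitem[L77]{L77} G.~Lusztig, Irreducible representations of finite classical groups. \emph{Invent. Math.} \textbf{43} (1977), 125--175.

\bibitem[Ma07]{Ma07} G.~Malle, Height 0 characters of finite groups of Lie type. \emph{Represent. Theory} \textbf{11} (2007), 192--220.

\bibitem[Ma08]{Ma08} G.~Malle, The inductive McKay condition for simple groups not of Lie type. \emph{Comm. Algebra} \textbf{36} (2008), 455--463.

\bibitem[MS16]{MS16} G.~Malle and B.~Sp\"ath, Characters of odd degree. \emph{Ann. of Math.} \textbf{184} (2016), 869--908.

\bibitem[O76]{O76} J.~B.~Olsson, McKay numbers and heights of characters. \emph{Math. Scand.} \textbf{38} (1976), 25--42.

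\bibitem[O86]{O86} J.~B.~Olsson, Remarks on symbols, hooks and degrees of unipotent characters. \emph{J. Combin. Theory Ser. A} \textbf{42} (1986), 223--238.

\bibitem[R26]{R26} L.~Ruhstorfer, The inductive Galois--McKay conjecture for groups of Lie type C. arXiv:2611.34497.

\bibitem[Sh76]{Sh76} T.~Shintani, Two remarks on irreducible characters of finite general linear groups. \emph{J. Math. Soc. Japan} \textbf{28} (1976), 396--414.

\bibitem[S12]{S12} B.~Sp\"ath, Inductive McKay condition in defining characteristic. \emph{Bull. Lond. Math. Soc.} \textbf{44} (2012), 426--438.

\bibitem[T18]{T18} J.~Taylor, Action of automorphisms on irreducible characters of symplectic groups. \emph{J. Algebra} \textbf{505} (2018), 211--246.

\bibitem[Z62]{Z62} H.~Zassenhaus, On the spinor norm. \emph{Arch. Math.} \textbf{13} (1962), 434--451.

\end{thebibliography}

\end{document}
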